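\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\varepsilon}

\title{Entropy growth of Fermi liquids on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The entropy of a region of size $L$ in the ground state of a free Fermi gas
grows like $L^{d-1}\log L$, with a coefficient given by Widom's formula. The
same formula has been conjectured for interacting Fermi liquids. We prove that
it holds as a lower bound, with the exact coefficient, in every dimension and
for regions of general shape. The assumption is the defining property of a
Fermi liquid, a quasi-particle pole in the two-point function. The coupling
need not be weak, and the residue of the pole drops out of the result. We also
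show that in every even state the entropy of a region dominates the squared
Hilbert--Schmidt norm of the two-point function across its boundary. Hence any
jump of the momentum distribution across a surface violates the area law. For
the weakly coupled two-dimensional Hubbard model at low density we obtain the
Widom lower bound on the mutual information, down to exponentially low
temperatures.
\end{abstract}

\section{Introduction}

Nearly everything that has been proved about the entanglement of fermions with
a Fermi surface concerns particles that do not interact. The local entropies of
a quasi-free state are functions of its two-point function. For other states
the same functions give only an upper bound, and this bound is proportional to
the volume as soon as the momentum distribution is not a characteristic
function.

Write $S(\Lambda)$ for the von~Neumann entropy of a finite region
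$\Lambda\subset\Z^d$. Fannes, Haegeman and Mosonyi~\cite{fhm} studied it for
pure shift-invariant quasi-free states on a chain. Such a state is given by a
set $K$ of occupied momenta, the Fermi sea. If $Q_\Lambda$ is the compression
to $\Lambda$ of the projector on these momenta, then
\begin{equation}\label{eq:fhm}
 S(\Lambda)\ge\Tr Q_\Lambda(1-Q_\Lambda).
\end{equation}
From this they obtained logarithmic growth when $K$ is a finite union of
intervals, and power laws for Cantor-like sets. The coefficient of the
logarithm was computed in~\cite{jk,km}. In higher dimensions Wolf~\cite{wolf}
and Gioev and Klich~\cite{gk} found a logarithmic violation of the area law.
For a region $\Omega\subset\R^d$ dilated by $L$, Gioev and Klich proposed
\begin{equation}\label{eq:widom}
 S\sim\frac{J(\Omega,K)}{12}\,L^{d-1}\log L,\qquad
 J(\Omega,K):=\frac1{(2\pi)^{d-1}}\int_{\partial\Omega}\int_{\partial K}
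 |\nu_x\cdot\nu_k|.
\end{equation}
Here $\nu_x,\nu_k$ are the unit normals and the integrals are surface
integrals. Leschke, Sobolev and Spitzer~\cite{lss} proved this for the free gas
in the continuum, using Sobolev's solution~\cite{sob} of a conjecture of Widom.

Quasi-free states serve as approximations to interacting ground states, so one
wants to know how much of this survives an interaction. Swingle~\cite{sw} and
Ding, Seidel and Yang~\cite{dsy} argued that (\ref{eq:widom}) holds unchanged
in every Landau Fermi liquid. Their arguments, based on conformal field theory
and bosonisation, are heuristic. Monte Carlo data for the R\'enyi entropy of
trial states suggest a larger coefficient at strong coupling~\cite{mt}. Upper
bounds on entanglement in terms of thermodynamic quantities are given
in~\cite{ga}. We know of no earlier proof that a Fermi liquid must violate the
area law at all.

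We prove two general results. The first is that (\ref{eq:fhm}), suitably
written, does not need the state to be quasi-free. In every even state,
\begin{equation}\label{eq:first}
 S(\Lambda)\ge\sum_{x\in\Lambda,\ y\notin\Lambda}
 |\langle c_x^*c_y\rangle|^2 .
\end{equation}
A jump in the momentum distribution therefore forces growth of order
$L^{d-1}\log L$, with a coefficient proportional to the square of the jump.

The second and main result is that for a Fermi liquid the size of the jump does
not matter. With Fermi seas $K_1,\dots,K_m$, one for each band or spin
direction,
\begin{equation}\label{eq:main}
 \liminf_{L\to\infty}\frac{S(L\Omega\cap\Z^d)}{L^{d-1}\log L}
 \ \ge\ \frac1{12}\sum_{r=1}^mJ(\Omega,K_r).
\end{equation}
Thus an interaction that preserves the Fermi liquid can never lower the Widom
term of its Fermi surface. The proof moves the quasi-particles into auxiliary
free modes, by unitaries acting separately inside and outside the region.

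The constant in (\ref{eq:main}) is that of the free gas. We do not prove the
opposite inequality, and it cannot follow from our hypothesis. Indeed, adding a
decoupled family of parallel critical spin chains leaves the hypothesis intact
and contributes a further term of order $L^{d-1}\log L$.

Section~\ref{sec:setting} defines Fermi liquids and states the main result
precisely. Inequality~(\ref{eq:first}) is proved in
Section~\ref{sec:quadratic}. In Section~\ref{sec:quasi} we construct the
quasi-particles and transfer them to free modes, and Section~\ref{sec:asympt}
completes the proof of~(\ref{eq:main}). Section~\ref{sec:models} treats two
classes of interacting models for which no hypothesis is needed.

\section{Fermi liquids on the lattice}\label{sec:setting}

We first collect the entropy inequalities that we need. Then we introduce the
momentum distribution and the spectral measure of a fermion operator, in terms
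of which Fermi liquids are defined.

\subsection{CAR algebra and entropy}

Let $\alg$ be the CAR algebra over $\Z^d$ with finitely many modes at each
site, and let $\tau_x$ be the shifts. All states below are even, and
anticommutators are written $\{\cdot,\cdot\}$. For disjoint finite sets of
modes $X$ and $Y$, the mutual information is $I(X:Y):=S(X)+S(Y)-S(XY)$. For a
finite region $\Lambda$, let $I(\Lambda)$ be the supremum of $I(\Lambda:Y)$
over finite $Y$ outside $\Lambda$. We put
$\tilde\eta(t):=-t\log t-(1-t)\log(1-t)$.

Strong subadditivity and the triangle inequality $|S(X)-S(Y)|\le S(XY)$ hold
for even states. To see this, order the groups of modes consecutively and apply
the Jordan--Wigner isomorphism; see also~\cite{am}. Suppose that
$X_j\subset X$ and $Y_j\subset Y$ are mutually disjoint, with unions $X'$ and
$Y'$. Then
\begin{equation}\label{eq:pairs}
 S(X)\ge\tfrac12I(X:Y)\ge\tfrac12I(X':Y')\ge S(Y')-S(X'Y')
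 \ge\sum_j\bigl[S(Y_j)-S(X_jY_j)\bigr].
\end{equation}
The first and third steps are the triangle inequality, and the other two are
strong subadditivity. Superadditivity is used in a similar way
in~\cite{wgc}.

We shall apply (\ref{eq:pairs}) when $X_j$ and $Y_j$ are single modes. Suppose
that the $2\times2$ matrix of two-point functions of such a pair is close to a
rank-one projector with diagonal $(\lambda,1-\lambda)$. Then one linear
combination of the two modes is occupied, and the orthogonal one is empty, with
probability close to one. The state of the pair is therefore close to a pure
one-particle state. By continuity of the entropy,
\begin{equation}\label{eq:onepair}
 S(Y_j)-S(X_jY_j)\ge\tilde\eta(\lambda)-\mathrm o(1),
\end{equation}
uniformly in $\lambda$, as the distance to the projector tends to zero.

\subsection{Symbols and spectral measures}

Let $\varphi$ be a shift-invariant and gauge-invariant state. A \emph{fermion
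operator} is a local element $B\in\alg$ that transforms under the gauge group
like an annihilation operator. In particular, it is odd. For
$f\in\ell^2(\Z^d)$ put $B(f):=\sum_x\overline{f(x)}\,\tau_x(B)$. Odd operators
with disjoint supports anticommute. So, if $B$ is supported in $[-R,R]^d$,
\begin{equation}\label{eq:norm}
 \|B(f)\|^2\le\|\{B(f),B(f)^*\}\|\le2(4R+1)^d\,\|B\|^2\,\|f\|^2 .
\end{equation}

Functions on the torus $\T^d=(\R/2\pi\Z)^d$ act on $\ell^2(\Z^d)$ as Fourier
multipliers. Fermion operators $B_1,\dots,B_m$ have symbols $g_{rs}$ and $n_r$,
defined by
\begin{equation*}
 \varphi\bigl(\{B_r(f),B_s(f')^*\}\bigr)=\langle f,g_{rs}f'\rangle,\qquad
 \varphi\bigl(B_r(f')^*B_r(f)\bigr)=\langle f,n_rf'\rangle .
\end{equation*}
The $g_{rs}$ are trigonometric polynomials and $0\le n_r\le g_{rr}$ almost
everywhere. For an annihilation operator $g=1$, and $n$ is the momentum
distribution.

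Let $\alpha_t$ be the dynamics of a finite-range interaction that is
shift-invariant and gauge-invariant, with the chemical potential included.
Suppose that $\varphi$ is invariant under $\alpha_t$. By the Lieb--Robinson
bound for fermions~\cite{nsy}, the sum in
\begin{equation*}
 \sum_x\e^{-ik\cdot x}\,\varphi\bigl(\{\alpha_t\tau_x(B_r),B_s^*\}\bigr)
 =\int\mu_k^{rs}(dE)\,\e^{-itE}
\end{equation*}
converges absolutely, locally uniformly in $t$. It defines, for every $k$, a
positive matrix-valued measure $\mu_k$ that depends weakly continuously on $k$.

If $\varphi$ is a ground state, the term $B^*B$ of the anticommutator has its
spectrum in $E\le0$, and the term $BB^*$ in $E\ge0$. Hence, for almost every
$k$, the number $n_r(k)$ is $\mu_k^{rr}((-\infty,0))$ plus a part of the atom at
$E=0$.

\subsection{Fermi liquid states}

For a measurable set $K\subset\T^d$, let $\partial K$ be the closed set of
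points all of whose neighbourhoods meet both $K$ and $K^c$ in positive measure.

Let $\varphi$ be a shift-invariant and gauge-invariant ground state of
$\alpha_t$ that is pure or, more generally, a factor state. We call $\varphi$ a
\emph{Fermi liquid} with Fermi seas $K_1,\dots,K_m$ if there are fermion
operators $C_1,\dots,C_m$ with the following properties.
\begin{itemize}
\item[(a)] At each $k_0\in\partial K_r$ the residue
$Z_r(k_0):=\mu^{rr}_{k_0}(\{0\})$ is positive. The function $n_r$ has essential
limits at $k_0$ from within $K_r$ and from within $K_r^c$, and the first
exceeds the second by $Z_r(k_0)$.
\item[(b)] If $r\ne s$ and $k_0\in\partial K_r\cap\partial K_s$, then
$\mu_{k_0}^{rs}(\{0\})=0$.
\end{itemize}
Condition (b) prevents a quasi-particle from being counted twice. For two spin
directions it follows from spin rotation invariance.

Condition (a) is Migdal's relation between the jump and the
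residue~\cite{mig}. It follows from the usual definition by a pole of the Green
function $G(k,z):=\int\mu_k^{rr}(dE)\,(z-E)^{-1}$. Indeed, let $e(k)$ be
continuous, almost everywhere negative on $K_r$ and almost everywhere positive
outside. Suppose that
\begin{equation}\label{eq:pole}
 G(k,iy)=\frac{Z+\mathrm o(1)}{iy-e(k)}\qquad\text{as }(k,y)\to(k_0,0),
\end{equation}
with $Z>0$. Taking $k=k_0$ shows that $Z=Z_r(k_0)$. Taking $y$ proportional to
$|e(k)|$ shows that $\mu^{rr}_k$, rescaled by $e(k)$, tends vaguely to
$Z\delta_1$. So a weight $Z+\mathrm o(1)$ lies between $e(k)/2$ and $2e(k)$.
The remainder tends weakly to $\mu^{rr}_{k_0}-Z\delta_0$, which has no atom at
zero. This gives (a). A Euclidean Green function with such a pole was
constructed at zero temperature in~\cite{fkt}, for a class of two-dimensional
continuum models.

We can now state the main result. Let $\chi$ be the projector on
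$\ell^2(\Lambda)$, let $P_r$ be the multiplier by the characteristic function
of $K_r$, and put $Q_{r,\Lambda}:=\chi P_r\chi$. The free gas with the same
Fermi seas has entropy $\sum_r\Tr\tilde\eta(Q_{r,\Lambda})$. Let
$\tilde\eta_\delta$ be equal to $\tilde\eta$ on $[\delta,1-\delta]$ and zero
elsewhere. Let $|\partial\Lambda|$ be the number of nearest-neighbour bonds
leaving $\Lambda$.

\medskip\noindent
\emph{Let $\varphi$ be a Fermi liquid and $0<\delta<\frac12$. There is a
constant $C$ such that, for every finite $\Lambda\subset\Z^d$,}
\begin{equation}\label{eq:compare}
 S(\Lambda)\ge\tfrac12I(\Lambda)\ge
 (1-\delta)\sum_{r=1}^m\Tr\tilde\eta_\delta(Q_{r,\Lambda})
 -C\,|\partial\Lambda| .
\end{equation}
\emph{If the $K_r$ have $C^3$ boundaries and $\Omega$ is a bounded Lipschitz
domain with piecewise $C^1$ boundary, then (\ref{eq:main}) holds, both for $S$
and for $\frac12I$.}

\section{Quadratic bound for arbitrary states}\label{sec:quadratic}

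No Hamiltonian is involved in this section. We show that \emph{for every even
state $\rho$ and all disjoint finite sets of modes $X$ and $Y$,}
\begin{equation}\label{eq:quadratic}
 I(X:Y)\ge2\sum_{x\in X,\ y\in Y}|\rho(c_x^*c_y)|^2 .
\end{equation}
Together with (\ref{eq:pairs}), this gives (\ref{eq:first}). For a pure
gauge-invariant quasi-free state, the right-hand sides of (\ref{eq:fhm}) and
(\ref{eq:first}) coincide.

Pinsker's inequality bounds a single correlation function by the mutual
information~\cite{wvhc}. The point of (\ref{eq:quadratic}) is that for fermions
all the two-point functions can be summed.

\subsection{Product states}

Let $p_1,\dots,p_N$ be Majorana operators, so that $p_l=p_l^*$ and
$\{p_l,p_{l'}\}=2\delta_{l,l'}$. For $T\subset\{1,\dots,N\}$, let $p_T$ be the
ordered product of the $p_l$ with $l\in T$. For numbers $\lambda_l\ge0$, put
$\lambda_T:=\prod_{l\in T}\lambda_l$. We claim that
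\begin{equation}\label{eq:weights}
 \sum_T\lambda_T\,|\rho(p_T)|^2\le\prod_l(1+\lambda_l^2)^{1/2}.
\end{equation}
Related estimates for fixed $|T|$ appear in~\cite{ackk}.

Take a second copy $p'_l$ of the system, anticommuting with the first, and the
product of two copies of $\rho$. Since $\prod_{l\in T}p_lp_l'=p_T^*\,p_T'$, the
left-hand side of (\ref{eq:weights}) is the expectation of
$\prod_l(1+\lambda_lp_lp'_l)$. Each factor is $(1+\lambda_l^2)^{1/2}$ times a
unitary, which proves the claim.

Now let the $p_l$ belong to $X$, and let $q_l$ be Majorana operators of $Y$.
Put $H:=\sum_lt_l\,ip_lq_l$ with $t_l\ge0$, and $\lambda_l:=\tanh t_l$. The
terms of $H$ commute, so
$\e^H=\prod_l\cosh t_l\,(1+\lambda_l\,ip_lq_l)$. Let $\pi$ be the product of
the restrictions of $\rho$ to $X$ and to $Y$. By the Cauchy--Schwarz inequality
and (\ref{eq:weights}),
\begin{equation}\label{eq:gauss}
 \pi(\e^H)\le\prod_l\cosh t_l\,\sum_T\lambda_T\,|\rho(p_T)|\,|\rho(q_T)|
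 \le\prod_l(\cosh2t_l)^{1/2}\le\exp\sum_lt_l^2 .
\end{equation}

\subsection{Lower bound}

Let $\sigma_j$ be the singular values of the matrix
$[\rho(c_x^*c_y)]_{x\in X,\,y\in Y}$. Choose orthonormal modes $a_j$ in $X$ and
$a_j'$ in $Y$ with $\rho(a_j^*a_j')=\sigma_j$, and put
\begin{equation*}
 H:=2\sum_j\sigma_j\,(a_j^*a_j'+a_j'^*a_j).
\end{equation*}
In terms of Majorana operators, $H$ has the form above, and each $\sigma_j$
occurs twice among the $t_l$. The mutual information is the relative entropy of
$\rho$ with respect to $\pi$. Its variational inequality and (\ref{eq:gauss})
give
\begin{equation*}
 I(X:Y)\ge\rho(H)-\log\pi(\e^H)\ge4\sum_j\sigma_j^2-2\sum_j\sigma_j^2,
\end{equation*}
which is (\ref{eq:quadratic}).

\subsection{Growth exponents}

Consider any shift-invariant state. Let $n$ be the momentum distribution of one
of its modes, with Fourier coefficients $\hat n(z)$. The right-hand side of
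(\ref{eq:first}) is at least
$\sum_z|\hat n(z)|^2\,|\Lambda\setminus(\Lambda+z)|$. For a cube of side $L$ we
have $|\Lambda\setminus(\Lambda+z)|\ge L^{d-1}\min\{|z_1|,L\}$. Expressing this
minimum by the Fej\'er kernel gives
\begin{equation}\label{eq:fejer}
 S(\Lambda)\ge\frac{L^{d-1}}{4\pi}\int_{-\pi}^{\pi}\!dp\,
 \frac{\sin^2(Lp/2)}{\sin^2(p/2)}\,\Delta(p),
\end{equation}
where $\Delta(p)$ is the mean over $k\in\T^d$ of
$|n(k_1+p,k_2,\dots,k_d)-n(k)|^2$.

For $d=1$ and $n$ a characteristic function, this is the integral estimated
in~\cite{fhm}. In general, suppose that $\Delta(p)\ge c|p|^{1-\alpha}$ for
small $p$. Then $S(\Lambda)$ is at least of order $L^{d-1+\alpha}$ if
$0<\alpha<1$, and at least of order $L^{d-1}\log L$ if $\alpha=0$. The latter
case occurs, for one of the coordinate directions, whenever $n$ jumps across a
piece of a $C^1$ surface. Conversely, an area law for cubes implies
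$\sum_z|z|\,|\hat n(z)|^2<\infty$.

\section{Quasi-particles}\label{sec:quasi}

The bound (\ref{eq:fejer}) loses a factor $Z^2$, because only a fraction $Z$ of
a bare fermion is a quasi-particle. We remove the rest by averaging in time, as
in Haag's scattering theory~\cite{haag}.

The averaged operators obey the canonical anticommutation relations only in
expectation. For a fixed number of widely spread modes, one would recover these
relations from a central limit theorem~\cite{hud,gvv}. We need of the order of
$L^{d-1}\log L$ modes at once, and we obtain them by a dynamical argument.

\subsection{Time averages}

Let $\varphi$ be a Fermi liquid and $\eps>0$. We show that \emph{there are
fermion operators $B_1,\dots,B_m$ and open sets $U_r\supset\partial K_r$ such
that the symbols of the $B_r$ satisfy}
\begin{equation}\label{eq:sharp}
 |g_{rs}-\delta_{r,s}|\le\eps\ \text{ on }U_r\cap U_s,\qquad
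 |n_r-P_r|\le\eps\ \text{ a.e.\ on }U_r .
\end{equation}

Average $\alpha_t(C_r)$ over $t$ with the Gaussian weight whose Fourier
transform is $\e^{-T^2E^2/2}$. Because $\varphi$ is a ground state, the symbols
of the averages are
\begin{align*}
 g^T_{rs}(k)&=\int\mu_k^{rs}(dE)\,\e^{-T^2E^2},\\
 n_r^T(k)&=n_r(k)-\int_{E<0}\mu_k^{rr}(dE)\,\bigl(1-\e^{-T^2E^2}\bigr),
\end{align*}
where $n_r$ and $\mu_k$ belong to the $C_r$. Both integrands are bounded and
continuous in $E$, the second after extension by zero. Hence both integrals are
continuous in $k$, and $n_r^T$ has the same jump $Z_r$ as $n_r$.

The one-sided limits in (a) exist at every point of $\partial K_r$, so they are
continuous there. Therefore $Z_r$ is continuous and bounded away from zero on
$\partial K_r$. As $T\to\infty$, the function $g^T_{rr}$ decreases to $Z_r$ on
$\partial K_r$, and the convergence is uniform by Dini's theorem.

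Now $0\le n_r^T\le g_{rr}^T$, and the jump nearly fills this interval. The
inner limit of $n_r^T$ lies in $[Z_r,g^T_{rr}]$ and the outer limit lies in
$[0,g_{rr}^T-Z_r]$. For $r\ne s$, condition (b) and the Cauchy--Schwarz
inequality give
\begin{equation*}
 |g_{rs}^T|^2\le(g^T_{rr}-Z_r)(g_{ss}^T-Z_s)
 \qquad\text{on }\partial K_r\cap\partial K_s .
\end{equation*}

Take $T$ large. Convolve the $r$th average in space with a finitely supported
function whose Fourier transform is uniformly close to $Z_r^{-1/2}$ on
$\partial K_r$. By compactness, (\ref{eq:sharp}) then holds with $\eps/2$ on
sufficiently small neighbourhoods $U_r$.

It remains to make the operators local. Replace $\alpha_t$ by the dynamics of
the cube $[-R,R]^d$. By the Lieb--Robinson bound, the results for $R$ and $R+1$
differ in norm by less than any inverse power of $R$. By (\ref{eq:norm}), the
symbols then converge uniformly as $R\to\infty$. A large $R$ gives
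(\ref{eq:sharp}).

\subsection{Transfer to free modes}\label{sec:transfer}

Fix fermion operators $B_1,\dots,B_m$ and a factor state $\varphi$ that is
shift-invariant and gauge-invariant. Let $f_1,\dots,f_M$ be finitely supported
functions on $\Z^d$, each carrying a label $r(j)\in\{1,\dots,m\}$. Assume that
\begin{equation}\label{eq:dilute}
 \sum_{j:\,r(j)=r}|f_j\rangle\langle f_j|\le1\ \text{ for all }r,\qquad
 w(x):=\sum_j|f_j(x)|^2\le w\ \text{ for all }x .
\end{equation}
Put $A_j:=B_{r(j)}(f_j)$ and $\Gamma_{jl}:=\varphi(\{A_j,A_l^*\})$.

Adjoin $M$ new fermion modes $b_j$ in their vacuum state. Let $\Psi$ be the GNS
vector of the product of this state with $\varphi$. Consider the evolution
\begin{equation*}
 O(t):=\e^{itV}O\,\e^{-itV},\qquad V:=\sum_j(A_j^*b_j+b_j^*A_j).
\end{equation*}
If the $A_j$ were canonical, it would exchange them with the $b_j$ at time
$\pi/2$. We prove that \emph{for every $\eps>0$ there is a $w>0$, independent
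of $M$ and of the $f_j$, such that (\ref{eq:dilute}) implies}
\begin{equation}\label{eq:transfer}
 \sum_j\bigl\|\bigl(b_j(\pi/2)+iA_j\bigr)\Psi\bigr\|^2
 \le4\bigl(\|\Gamma-1\|_2^2+\eps^2M\bigr).
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

The equations of motion follow from
\begin{align*}
 i[V,b_j]&=-iA_j,\\
 i[V,A_j]&=-i\sum_l\{A_j,A_l^*\}\,b_l+i\sum_l\{A_j,A_l\}\,b_l^*
 =:-i\sum_l\Gamma_{jl}\,b_l+R_j .
\end{align*}
Introduce the vectors
\begin{equation*}
 \xi_j:=\bigl(b_j(t)+i\sin t\,A_j\bigr)\Psi,\qquad
 \zeta_j:=\bigl(A_j(t)-\cos t\,A_j\bigr)\Psi .
\end{equation*}
They vanish at $t=0$ and satisfy
\begin{equation*}
 \dot\xi_j=-i\zeta_j,\qquad
 \dot\zeta_j=-i\xi_j-i\sum_l(\Gamma-1)_{jl}\,b_l(t)\Psi+R_j(t)\Psi .
\end{equation*}
Put $F:=\sum_j(\|\xi_j\|^2+\|\zeta_j\|^2)$. Since
$\|\sum_lz_lb_l\|^2=\sum_l|z_l|^2$, we obtain
\begin{equation}\label{eq:gronwall}
 \dot F\le F+\|\Gamma-1\|_2^2
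 +2\Bigl|\sum_j\langle\zeta_j,R_j(t)\Psi\rangle\Bigr| .
\end{equation}
As $\e^{\pi/2}-1<4$, it suffices to show that the last term is at most
$\eps^2M$ for $0\le t\le\pi/2$.

To estimate it we pass to position space. Define
\begin{equation*}
 D_x^r:=\sum_{j:\,r(j)=r}f_j(x)\,b_j,\qquad
 X_x^r:=\sum_{j:\,r(j)=r}f_j(x)\,A_j .
\end{equation*}
Then $\|D_x^r\|^2\le w(x)$. Moreover, $X_x^r=B_r(h)$ for a function $h$ which,
by (\ref{eq:dilute}), satisfies $\|h\|^2\le w(x)$ and
$\sup_z|h(z)|^2\le w\,w(x)$. Let $\hat D_x^r$ and $\hat X_x^r$ be these
operators divided by $w(x)^{1/2}$, or zero if $w(x)=0$. They are uniformly
bounded, by (\ref{eq:norm}).

Let $O$ be a shift of a fixed local operator of definite parity. Its graded
commutator with $\hat D_x^r$ vanishes. Its graded commutator with $\hat X_x^r$
is $\mathrm O(w^{1/2})$, because only boundedly many values of $h$ contribute.
Furthermore,
\begin{equation*}
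 V=\sum_{x,r}\bigl(\tau_x(B_r)^*D_x^r+(D_x^r)^*\tau_x(B_r)\bigr),
\end{equation*}
and only boundedly many of these terms fail to commute with $O$. Hence
\begin{equation}\label{eq:frozen}
 \|O(t)-O\|=\mathrm O(w^{1/2}).
\end{equation}
Consequently, the graded commutators of $O$ with $\hat D_x^r(t)$,
$\hat X_x^r(t)$ and their adjoints are also $\mathrm O(w^{1/2})$. All these
estimates are uniform in the shift, in $x$ and $t$, and in the family $(f_j)$.

The remainder $R_j$ is a sum of a fixed number of terms of the form
\begin{equation*}
 \sum_x\overline{f_j(x)}\;\tau_x(W)\,(D^s_{x+z})^\# .
\end{equation*}
Here $z$ is bounded and $\#$ denotes an optional adjoint. Up to a phase, $W$ is
$\{B_r,\tau_z(B_s)^*\}$ minus its expectation, or else $\{B_r,\tau_z(B_s)\}$,
with $r=r(j)$. In both cases $W$ is even and local, and $\varphi(W)=0$. In the
second case this uses gauge invariance.

The sum in (\ref{eq:gronwall}) is therefore made up of a fixed number of
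expressions
\begin{equation}\label{eq:error}
 \sum_x\sqrt{w(x)\,w(x+z)}\ \Bigl\langle\Psi,
 \bigl(\hat X^r_x(t)-\cos t\,\hat X^r_x\bigr)^*\,\tau_x(W)(t)\,
 \hat D^s_{x+z}(t)^\#\,\Psi\Bigr\rangle .
\end{equation}
The weights add up to at most $\sum_xw(x)\le M$. It remains to show that the
expectations tend to zero, uniformly, as $w\to0$.

By (\ref{eq:frozen}) and the commutator estimates, we may replace
$\tau_x(W)(t)$ by $\tau_x(W)$ and move it to the left. The product of the two
other factors is even and bounded. Take its partial expectation in the vacuum
of the $b_j$, and shift the result by $-x$. We obtain a uniformly bounded
element $Y\in\alg$ with $\|[Y,O]\|=\mathrm O(w^{1/2})$ for each local $O$. The
expectation in (\ref{eq:error}) equals $\varphi(WY)+\mathrm O(w^{1/2})$.

Take any sequence of such elements $Y$, with $w\to0$. In the GNS representation
of $\varphi$, every weak limit point of the sequence lies in the centre. It is
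a scalar, because $\varphi$ is a factor state. Since $\varphi(W)=0$, it follows
that $\varphi(WY)\to0$. The sequence was arbitrary, so the convergence is
uniform and (\ref{eq:transfer}) is proved.

\section{Asymptotics for entropy of Fermi liquids}\label{sec:asympt}

We apply the transfer to the modes that carry the entropy of the free gas. Most
of their weight lies far from the boundary of $\Lambda$ and close to the Fermi
surface, which is where the results of Section~\ref{sec:quasi} apply.

The parameters are chosen in the following order. Given $\delta$, take a small
$\eps\in(0,1)$, to be fixed at the end in terms of $\delta$ and $m$ only. Then
choose $B_r$ and $U_r$ as in (\ref{eq:sharp}), and $w$ as in
(\ref{eq:transfer}). The letter $C$ denotes constants that may depend on these
choices but not on $\Lambda$.

For a smooth multiplier $\psi$, expansion in shifts gives the trace norm
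estimate
\begin{equation}\label{eq:smooth}
 \|[\chi,\psi]\|_1\le\sum_z|\hat\psi(z)|\,|\Lambda\triangle(\Lambda+z)|
 \le C|\partial\Lambda| .
\end{equation}
The square of the Hilbert--Schmidt norm then obeys a bound of the same form.

\subsection{Pairs of modes}

Fix $r$. Take orthonormal eigenvectors $u$ of $Q_{r,\Lambda}$, one for each
eigenvalue $\lambda\in[\delta,1-\delta]$, counted with multiplicity. As
in~\cite{br}, give each of them the partner
\begin{equation*}
 u':=\frac{(1-\chi)P_ru}{\sqrt{\lambda(1-\lambda)}},
\end{equation*}
which is supported outside $\Lambda$. All these vectors are orthonormal. On the
span of $u$ and $u'$, the operator $P_r$ acts as a rank-one projector with
diagonal $(\lambda,1-\lambda)$.

Let $E_r$ be the isometry whose columns are these vectors, and put
$T_r:=[\chi,P_r]$. The operator $T_rT_r^*$ equals $\lambda(1-\lambda)$ on each
pair, so
\begin{equation}\label{eq:dominate}
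 E_rE_r^*\le\frac{T_rT_r^*}{\delta(1-\delta)} .
\end{equation}
Let $M$ be the total number of columns of $E_1,\dots,E_m$.

We first use (\ref{eq:dominate}) in position space. Call a site deep if its
distance to the opposite side, $\Lambda^c$ or $\Lambda$, exceeds $R$. At a deep
site the diagonal element of $T_rT_r^*$ is at most
$\sum_{|z|>R}|\hat P_r(z)|^2$, which tends to zero as $R\to\infty$.

Let $F_r$ be obtained from $E_r$ by restricting the columns to a large finite
set of deep sites. For $R$ large, independently of $\Lambda$, the columns $f_j$
of $F_1,\dots,F_m$ satisfy (\ref{eq:dilute}). We also take $R$ larger than the
range of the $B_r$. Then each $A_j$ is supported entirely inside or entirely
outside $\Lambda$. At most $C|\partial\Lambda|$ sites are not deep, and the
diagonal of $E_rE_r^*$ is bounded by one. So, if the finite set is large
enough,
\begin{equation}\label{eq:cut}
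 \|F_r-E_r\|_2^2\le C|\partial\Lambda| .
\end{equation}

Next we use (\ref{eq:dominate}) in momentum space. Choose a smooth
$\theta_r$, with $0\le\theta_r\le1$, that is supported in $U_r$ and equals one
near $\partial K_r$. Then $(1-\theta_r)P_r$ is a smooth multiplier, and
\begin{equation*}
 (1-\theta_r)T_r=[\chi,(1-\theta_r)P_r]+[\chi,\theta_r]P_r .
\end{equation*}
By (\ref{eq:smooth}) and (\ref{eq:dominate}),
\begin{equation}\label{eq:near}
 \|E_r-\theta_rE_r\|_2^2\le C|\partial\Lambda| .
\end{equation}

By (\ref{eq:cut}) and (\ref{eq:near}), both $F_r$ and $E_r$ may be replaced by
$\theta_rE_r$, at a cost $C|\partial\Lambda|^{1/2}$ in Hilbert--Schmidt norm.
After this replacement (\ref{eq:sharp}) applies, and we find
\begin{align}
 \|F_r^*g_{rs}F_s-\delta_{r,s}E_r^*E_s\|_2^2
 &\le2\eps^2M+C|\partial\Lambda|,\label{eq:gram}\\
 \|F_r^*n_rF_r-E_r^*P_rE_r\|_2^2
 &\le2\eps^2M+C|\partial\Lambda|.\label{eq:occ}
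\end{align}

\subsection{Lower bound}

The matrices $F_r^*g_{rs}F_s$ are the blocks of $\Gamma$. Write
$\xi_j=(b_j(\pi/2)+iA_j)\Psi$. By (\ref{eq:transfer}) and (\ref{eq:gram}),
\begin{equation}\label{eq:xi}
 \sum_j\|\xi_j\|^2\le12m^2\eps^2M+C|\partial\Lambda| .
\end{equation}
Let $\sigma$ be the state of the enlarged system at time $\pi/2$. Since
$\|b_j\|=1$,
\begin{equation*}
 |\sigma(b_l^*b_j)-\varphi(A_l^*A_j)|
 \le\|\xi_j\|+\|\xi_l\|+\|\xi_j\|\,\|\xi_l\| .
\end{equation*}
For $j$ and $l$ with the same label $r$, the number $\varphi(A_l^*A_j)$ is an
entry of $F_r^*n_rF_r$.

Apply Chebyshev's inequality to (\ref{eq:occ}) and (\ref{eq:xi}), with
threshold $\eps^{1/2}$. Among the $M/2$ pairs there are at most
$14m^2\eps M+C|\partial\Lambda|$ exceptions. For every other pair, the
two-point matrix of the two auxiliary modes in the state $\sigma$ is within
$4\eps^{1/2}$, entry by entry, of a rank-one projector with diagonal
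$(\lambda,1-\lambda)$.

Let $X$ consist of $\Lambda$ and the auxiliary modes of the vectors $u$. Let
$Y$ consist of the remaining auxiliary modes and a finite region outside
$\Lambda$ that supports the corresponding $A_j$. Then $V$ is the sum of an even
operator on $X$ and an even operator on $Y$. The evolution therefore conserves
$I(X:Y)$. At time zero the auxiliary modes are in a pure product state, so
$I(X:Y)\le I(\Lambda)$.

We now apply (\ref{eq:pairs}) and (\ref{eq:onepair}) to $\sigma$ and the
non-exceptional pairs. This yields
\begin{equation*}
 \tfrac12I(\Lambda)\ge\sum_r\Tr\tilde\eta_\delta(Q_{r,\Lambda})
 -\gamma(\eps)M-C|\partial\Lambda|,
\end{equation*}
where $\gamma(\eps)$ depends only on $\eps$ and $m$, and tends to zero with
$\eps$. The first term on the right is at least $\tilde\eta(\delta)M/2$.
Choosing $\eps$ with $\gamma(\eps)\le\delta\,\tilde\eta(\delta)/2$, we arrive
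at (\ref{eq:compare}).

\subsection{The Widom coefficient}

It remains to evaluate the right-hand side of (\ref{eq:compare}) for
$\Lambda=L\Omega\cap\Z^d$. We use the following theorem of
Sobolev~\cite{sob}, due to Widom~\cite{wid} for $d=1$. Let $\Omega$ and $K'$ be
bounded Lipschitz domains in $\R^d$, with piecewise $C^1$ and piecewise $C^3$
boundary respectively. Let $\psi$ be a smooth function of the momentum, of
compact support, and let $p\ge1$ be an integer. Then, on $L^2(\R^d)$,
\begin{align}
 \Tr(\chi_{L\Omega}\,\psi P_{K'}\,\chi_{L\Omega})^p
 &=\frac{L^d|\Omega|}{(2\pi)^d}\int_{K'}\psi^p
 +\mathrm o(L^{d-1}\log L)\nonumber\\
 &\quad+\frac{L^{d-1}\log L}{(2\pi)^{d+1}}
 \int_0^1\!dt\,\frac{t^p-t}{t(1-t)}
 \int_{\partial\Omega}\int_{\partial K'}\psi^p\,|\nu_x\cdot\nu_k| .
 \label{eq:sobolev}
\end{align}

To carry this over to the lattice, fix $r$ and $p$. Choose finitely many smooth
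functions $\psi_i\ge0$ on $\T^d$, with small supports, such that
$\sum_i\psi_i^p=1$. By (\ref{eq:smooth}),
\begin{equation*}
 \Tr Q_{r,\Lambda}^p=\sum_i\Tr(\psi_iP_r\chi)^p+\mathrm O(L^{d-1}).
\end{equation*}
Regard the support of $\psi_i$ as a subset of $\R^d$ of diameter at most one,
and let $\Pi$ be the projector on these momenta. On this set $K_r$ is empty or
agrees with a domain $K'$ as above.

Let $\vartheta$ be a Schwartz function whose Fourier transform equals one for
$|k|\le1$ and zero for $|k|\ge2$. Put
$\Theta:=\sum_{x\in\Lambda}\vartheta(\cdot-x)$. The lattice operator
$\Pi\chi\Pi$ and the continuum operator $\Pi\Theta\Pi$ have the same kernel in
momentum space. By Poisson summation,
$\sum_{x\in\Z^d}\vartheta(\cdot-x)=1$, and hence
\begin{equation*}
 \|\Pi(\Theta-\chi_{L\Omega})\Pi\|_1
 \le C\int_{\R^d}|\Theta-\chi_{L\Omega}|=\mathrm O(L^{d-1}).
\end{equation*}
So (\ref{eq:sobolev}) holds for each $\Tr(\psi_iP_r\chi)^p$.

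Sum over $i$ and take linear combinations over $p$. For a polynomial of the
form $f(t)=t(1-t)q(t)$ the volume terms cancel, and
\begin{equation*}
 \lim_{L\to\infty}\frac{\Tr f(Q_{r,\Lambda})}{L^{d-1}\log L}
 =\frac{J(\Omega,K_r)}{4\pi^2}\int_0^1\!dt\,q(t).
\end{equation*}
Approximate $\tilde\eta_\delta(t)/(t(1-t))$ from below, in $L^1$, by
polynomials $q$, and insert the result in (\ref{eq:compare}). Since
$|\partial\Lambda|=\mathrm O(L^{d-1})$ and
\begin{equation*}
 \int_0^1\!dt\,\frac{\tilde\eta(t)}{t(1-t)}=\frac{\pi^2}3,
\end{equation*}
the limit $\delta\to0$ gives (\ref{eq:main}).

\section{Interacting models}\label{sec:models}

To decide whether a given Hamiltonian has a Fermi liquid ground state is a
separate and difficult problem. We give two cases in which the lower bound
holds without an unproved hypothesis. In both, the bare fermions can serve as
quasi-particles.

\subsection{Interactions vanishing on the Fermi surface}

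Take one mode per site and a hopping term with dispersion relation $e(k)$, a
real trigonometric polynomial with regular value zero. Put $K:=\{e<0\}$. Let
$\tilde c$ be the fermion operator defined by $\tilde c(f)=c(e^2f)$. Add the
interaction $\sum_x\tau_x(v)$, where $v$ is any self-adjoint gauge-invariant
polynomial in the shifts of $\tilde c$ and $\tilde c^*$. No smallness of $v$ is
assumed.

The commutator of $c(f)$ with the Hamiltonian is $c(ef)+B(e^2f)$, for some
fermion operator $B$. In any shift-invariant and gauge-invariant ground state,
the spectral measure of $c$ therefore satisfies
\begin{equation*}
 \int\mu_k(dE)\,\bigl(E-e(k)\bigr)^2\le C\,e(k)^4 .
\end{equation*}
Chebyshev's inequality gives $|n-P_K|\le Ce^2$. Thus $c$ itself satisfies
(\ref{eq:sharp}) for every $\eps$. For this choice the operators $W$ of
Section~\ref{sec:transfer} vanish, so the factor property is not needed. We
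conclude that (\ref{eq:compare}) and (\ref{eq:main}) hold for every such ground
state, at every coupling strength.

\subsection{The Hubbard model}

Consider the Hubbard model on $\Z^2$ with on-site coupling $U$ and dispersion
relation $2-\cos k_1-\cos k_2-\mu$, for a fixed small $\mu>0$. Let $K$ be the
free Fermi sea and $\varpi$ its width in a coordinate direction.

Benfatto, Giuliani and Mastropietro~\cite{bgm} constructed the infinite-volume
Green function for small $|U|$ and inverse temperatures
$\beta\le\e^{a/|U|}$, where $a>0$ is a constant. We use the following part of
their result. The interacting Fermi surface is a convex curve $p(\phi)$,
parametrised by the polar angle $\phi$ of $k$. At t
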